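\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
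\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rd}{rd}

\title{Frobenius fields of abelian varieties and Coxeter numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field, not of CM type. We bound the number of places of norm at most $X$ at which the Frobenius field of $A$ is a given number field $M$, with no hypothesis of simplicity or of connected monodromy. Unconditionally, these places have density zero, and we save a power of $\log X$. Under the GRH their number is $O(X^{1-1/(h+2)})$ uniformly in $M$, where $h\le 2g$ is a Coxeter number attached to the monodromy groups. Any zero-free half-plane for Dedekind zeta functions gives a power saving in the same way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Frobenius eigenvalues of an abelian variety at a place of good reduction generate a number field, the Frobenius field. In the absence of complex multiplication, any one field should occur only rarely as the place varies. For elliptic curves over $\Q$, Lang and Trotter \cite{LT} predict about $X^{1/2}/\log X$ occurrences up to $X$.

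Burungale, Hida and Lai \cite{BHL} studied the question for absolutely simple abelian varieties with connected monodromy groups. They proved that each field occurs with density zero. Under the generalized Riemann hypothesis (GRH) they saved a power of $X$, with an exponent inversely proportional to the dimension of the Mumford--Tate group.

We remove the simplicity and connectedness hypotheses from both results, and we replace the dimension of the group by a Coxeter number (see Theorems~\ref{thmA} and~\ref{thmB}). For a generic abelian variety of dimension $g$, the saving in the exponent grows from about $1/6g^2$ to about $1/2g$.

\subsection*{Main results}
Let $A$ be an abelian variety of dimension $g$ and conductor $\mathfrak N$ over a number field $K\subset\overline\Q$. We call $A$ \emph{non-CM} if at least one simple factor of $A_{\overline\Q}$ does not have complex multiplication. For a finite place $v\nmid\mathfrak N$ of norm $\N v$, let $P_v\in\Z[T]$ be the characteristic polynomial of Frobenius and $F(A,v)$ its splitting field. For a number field $M$, put
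\[
S_{A,M}=\{v\nmid\mathfrak N\mid F(A,v)\cong M\},\qquad
S_{A,M}(X)=\{v\in S_{A,M}\mid \N v\le X\}.
\]

Our bounds involve an integer $h=h(A/K)$, introduced in Definition~\ref{def:h}, which satisfies
\[
2\le h\le 2g .
\]
If the monodromy groups are connected, then $h$ is at most the smallest Coxeter number of a simple factor of the complex Mumford--Tate group (cf.~Proposition~\ref{prop:h}).

The first result is unconditional.

\begin{thm}\label{thmA}
Let $A$ be a non-CM abelian variety over a number field $K$. For every number field $M$ and $X\ge3$, we have
\[
|S_{A,M}(X)|\ll_{A,K,M}\frac{X}{\log X}\Big(\frac{\log\log X}{\log X}\Big)^{2/h}.
\]
In particular, $S_{A,M}$ has density zero.
\end{thm}

The non-CM hypothesis is necessary, since otherwise CM theory shows that some field occurs with positive upper density.

For $\frac12\le\theta<1$, let $\mathrm Z(\theta)$ be the statement that no Dedekind zeta function has a zero with real part greater than $\theta$. Thus $\mathrm Z(\frac12)$ is the GRH.

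\begin{thm}\label{thmB}
Let $A$ be a non-CM abelian variety over a number field $K$, and assume $\mathrm Z(\theta)$. There is a constant $c$, depending only on $(A,K,\theta)$, such that for every number field $M$ and $X\ge3$,
\[
|S_{A,M}(X)|\le c\,X^{1-\frac{2(1-\theta)}{h+2}}(\log X)^{-\frac{h}{h+2}}.
\]
\end{thm}

Write $d$ and $r$ for the dimension and the absolute rank of the semisimple quotient of the Mumford--Tate group. Theorem~\ref{thmB} and Proposition~\ref{prop:h} give the following.

\begin{cor}\label{cor:GRH}
Let $A$ be non-CM, and assume the GRH. Then $|S_{A,M}(X)|\ll_{A,K}X^{1-\delta}$ uniformly in $M$, with
\begin{enumerate}
\item $\delta=\frac1{2g+2}$ in all cases;
\item $\delta=\frac r{d+r}$ if the monodromy groups are connected;
\item $\delta=\frac14$ if $A$ is of $\GL_2$-type, that is, if $\End_K(A)\otimes\Q$ contains a field of degree $g$.
\end{enumerate}
\end{cor}

For comparison, \cite{BHL} allows any $\delta<1/(3d-r+2)$. For generic $A$ of dimension $1,2,3$, this threshold is $\frac1{10},\frac1{30},\frac1{62}$, whereas we obtain $\frac14,\frac16,\frac18$.

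\begin{remark}\label{rmk:QRH}
Building on \cite{OAI}, Cureton and Thorner \cite{CT} have recently announced a proof of $\mathrm Z(\theta)$ for an absolute $\theta<1$ (see also \cite{FSW,Liu}). Granting their theorem, Theorem~\ref{thmB} needs no unproved hypothesis: every non-CM abelian variety satisfies
\[
|S_{A,M}(X)|\ll_{A,K}X^{1-\frac{1-\theta}{g+1}}
\]
uniformly in $M$. These works are preprints, and none of our proofs uses them.
\end{remark}

For elliptic curves we also make the decay in the discriminant $\Delta_M$ explicit.

\begin{thm}\label{thmC}
Let $A$ be a non-CM elliptic curve over $K$, and assume $\mathrm Z(\theta)$. For every $\varepsilon>0$, every $M$ and $X\ge3$,
\[
|S_{A,M}(X)|\ll_{A,K,\varepsilon}X^{\frac{1+\theta}2+\varepsilon}|\Delta_M|^{-\frac14}+X^{\theta+\varepsilon}.
\]
For large $X$, the places of norm at most $X$ give $\gg_{A,K,\varepsilon}X^{\frac23(1-\theta)-\varepsilon}$ distinct Frobenius fields.
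\end{thm}

\subsection*{About the proof}
A Weil number in $M$ is determined, up to a root of unity, by the ideal it generates. So for $v\in S_{A,M}$, the ratios of Frobenius eigenvalues are essentially values of one of boundedly many Hecke characters. We compare these characters with the Galois representation of $A$ modulo a prime power.

Suppose first that the $p$-adic monodromy group is connected, and that its adjoint group is simple of rank $\nu$, with $h\nu$ roots. Fix a maximal torus, and consider the Galois elements that lie in it modulo $p^n$. They cut out a field $F$ of degree about $p^{nh\nu}$. On the Galois group of $F$, the simple roots give characters modulo $p^{2n}$. The condition that these agree with the Hecke characters defines a \emph{subgroup}, hence an abelian extension $L/F$ of degree $\gg Y=p^{2n\nu}$. Each place we wish to count gives $[L:F]$ primes of $L$ of the same norm. Counting the primes of $L$ therefore yields the bound
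\[
\frac{X}{Y\log X}+X^\theta Y^{h/2},
\]
and it remains to choose $Y$. No sieve is needed. Three further points make the argument general.
\begin{itemize}
\item We pass to the decomposition field of $v$. This deals with non-ordinary places and with the non-identity components of the monodromy group at once. For the latter, simple roots are replaced by their orbits under Frobenius.
\item We use tori at two levels instead of a Borel subgroup. An element with rational eigenvalues need not lie in a rational Borel subgroup, as the involution in a non-split torus of $\mathrm{PGL}_2$ shows. Our construction is indifferent to whether the torus splits.
\item The class group of $M$ enlarges only $L$, and not $F$. This is why the bound is uniform in $M$.
\end{itemize}

\subsection*{The prior work and prospects}
The idea of mixing the Galois representation with a Hecke character is due to Serre, who stated the first bounds for elliptic curves in \cite[\S8.2]{S1}. It was developed by Cojocaru--David \cite{CD} and Zywina \cite{Z}. The square sieve was applied by Cojocaru--Fouvry--Murty \cite{CFM}, and by Bloom \cite{Bl} to generic abelian varieties. The closest work is \cite{BHL}. It leaves the disconnected case open and asks whether mixed representations can sharpen its bound. We borrow from it the use of large image theorems and of an a priori bound on $\Delta_M$.

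For elliptic curves over $\Q$ under the GRH, the best published bound is Zywina's $X^{4/5}(\log X)^{-3/5}$, and he obtains the exponent $\frac27$ for the number of distinct fields. Theorems~\ref{thmB} and~\ref{thmC} give $X^{3/4}(\log X)^{-1/2}$ and $\frac13-\varepsilon$. For elliptic curves over $\Q$, Theorem~\ref{thmA} is due to Thorner--Zaman \cite[Theorem~1.5]{TZ}, whose Brun--Titchmarsh inequality we use.

The passage to an abelian subquotient of the Galois group comes from Murty--Murty--Saradha \cite{MMS}, who reached the exponent $\frac34$ for trace zero. Smoothing was used to gain logarithms in \cite{Z}. Extending characters of a torus across a congruence subgroup of half the level is a familiar device in the representation theory of $p$-adic groups (cf.~\cite{Ge}).

We do not reach the exponent $\frac12$ of Lang and Trotter. Nor do we obtain, for generic $A$, a saving independent of $g$.

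\subsection*{Plan}
Section~\ref{s:back} collects facts on monodromy groups and defines $h$. Section~\ref{s:grp} constructs characters of open subgroups of $p$-adic groups. Section~\ref{s:main} constructs the extensions $L/F$ (cf.~Proposition~\ref{prop:key}) and deduces the theorems.

\section{Backdrop}\label{s:back}

From now on $A$ is non-CM. For a field $k\subset\overline\Q$, write $G_k=\Gal(\overline\Q/k)$.

\subsection{Galois representations}
Let $\rho_p:G_K\to\GL(T_pA)$ be the representation on the Tate module, and put $V_pA=T_pA\otimes\Q_p$. The monodromy group $\G_p$ is the Zariski closure of $\rho_p(G_K)$ in $\GL(V_pA)$. Let $\cG_p$ be the Zariski closure of its identity component $\G_p^\circ$ in the $\Z_p$-group scheme $\GL(T_pA)$. Frobenius elements are arithmetic.

\begin{thm}\label{thm:back}\leavevmode
\begin{enumerate}
\item (Weil, Tate) If $v\nmid p\mathfrak N$, then $\rho_p$ is unramified at $v$, and Frobenius acts semisimply on $V_pA$ with characteristic polynomial $P_v$. Every complex root of $P_v$ has absolute value $(\N v)^{1/2}$.
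\item (Faltings \cite{Fa}) The group $\G_p^\circ$ is reductive, and its commutant in $\End(V_pA)$ is $\End(A_{\overline\Q})\otimes\Q_p$.
\item (Serre \cite[No.~133]{S2}) There is a finite Galois extension $K^{\rm conn}/K$ such that $\rho_p^{-1}(\G_p^\circ)=G_{K^{\rm conn}}$ for all $p$.
\item (Deligne \cite{De}) The group $\G_p^\circ$ is contained in the base change to $\Q_p$ of the Mumford--Tate group.
\item (Larsen--Pink \cite{LP}, Wintenberger \cite{W}, Hui--Larsen \cite{HL}; see \cite[\S2.1]{BHL}) For all large $p$, the group scheme $\cG_p$ is reductive, and the image of $G_{K^{\rm conn}}$ in $\cG_p^{\rm ad}(\Z_p)$ contains the image of $\cG_p^{\rm sc}(\Z_p)$.
\end{enumerate}
\end{thm}

Here $\cG_p^{\rm sc}$ is the simply connected cover of the adjoint group $\cG_p^{\rm ad}$. If $\G_p^\circ$ were a torus, then by (2) the commutant of $\End(A_{\overline\Q})$ would be commutative, and $A$ would be of CM type. So the semisimple rank of $\G_p^\circ$ is positive. It is at most $g$, since $\G_p\subseteq\mathrm{GSp}_{2g}$.

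For an adjoint semisimple group scheme $\cH$ over $\Z_p$, let $I(\cH)$ be the image of $\cH^{\rm sc}(\Z_p)\to\cH(\Z_p)$.

\begin{lm}\label{lm:image}
The following holds for all large $p$. Let $\cH$ be a direct factor of $\cG_p^{\rm ad}$, and let $\Omega/K^{\rm conn}$ be an extension of degree less than $p$, with maximal abelian extension $\Omega^{\rm ab}$. Then the image of $G_{\Omega^{\rm ab}}$ in $\cH(\Z_p)$ contains $I(\cH)$.
\end{lm}

\begin{proof}
For large $p$, the group $\cH^{\rm sc}(\F_p)$ is perfect, is generated by unipotent elements, and has no non-zero coinvariants on its Lie algebra. The kernel of reduction on $\cH^{\rm sc}(\Z_p)$ is filtered by copies of that Lie algebra. Hence $I=I(\cH)$ is topologically perfect and is generated by pro-$p$ subgroups.

A pro-$p$ group acts trivially on a set with fewer than $p$ elements, so $I$ has no proper open subgroup of index less than $p$. By Theorem~\ref{thm:back}(5), the image of $G_\Omega$ therefore contains $I$. Now pass to closed commutator subgroups.
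\end{proof}

\subsection{The Coxeter number}
An element $\gamma\in\G_p(\overline\Q_p)$ acts on the Dynkin diagram of $\G_p^\circ$ over $\overline\Q_p$. A \emph{block} of $\gamma$ is the union of one $\gamma$-orbit of connected components of the diagram. For a block $b$ with root system $\Phi_b$, put
\[
h(\gamma,b)=\frac{|\Phi_b|}{\text{number of $\gamma$-orbits on the vertices of $b$}} .
\]

\begin{defn}\label{def:h}
Put $h_p=\max_\gamma\min_b h(\gamma,b)$, where $\gamma$ runs over $\G_p(\overline\Q_p)$ and $b$ over the blocks of $\gamma$. Put $h=h(A/K)=\limsup_{p\to\infty}h_p$.
\end{defn}

If $\G_p$ is connected, then $h_p$ is the smallest Coxeter number of a simple factor of $\G_p$ over $\overline\Q_p$.

\begin{prop}\label{prop:h}\leavevmode
\begin{enumerate}
\item Each $h_p$ is an integer with $2\le h_p\le2g$. So the same holds for $h$, and $h_p\le h$ for all large $p$.
\item If the monodromy groups are connected, then $h$ is at most the Coxeter number of each simple factor of the complex Mumford--Tate group. In particular $h+1\le d/r$.
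\item If $A$ is of $\GL_2$-type, then $h=2$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\overline\Q_p$.

(1) Let $b$ be a block of $\gamma$ with $m$ components, and let $b_1$ be one of them. Then $h(\gamma,b)=mh'$, where $h'=h(\gamma^m,b_1)$. If $\gamma^m$ acts trivially on $b_1$, then $h'$ is the Coxeter number of $b_1$. Otherwise $h'$ equals $4j+2$, $4j-2$, $2j$, $12$, $18$ in types ${}^2A_{2j}$, ${}^2A_{2j-1}$, ${}^2D_j$, ${}^3D_4$, ${}^2E_6$ respectively. These are the twisted Coxeter numbers. So $h(\gamma,b)$ is an integer, at least $2$.

After multiplying $\gamma$ by an element of $\G_p^\circ$, we may assume that it normalises a maximal torus and a Borel subgroup containing it. Let $\mathfrak t_1\subseteq\mathfrak t_b$ be the spans of the coroots of $b_1$ and of $b$. By the theory of twisted Coxeter elements \cite[\S7]{Sp}, there is an element $u$ of the Weyl group of $b_1$ such that the characteristic polynomial $Q\in\Z[T]$ of $u\gamma^m$ on $\mathfrak t_1$ vanishes at the primitive $h'$-th roots of unity. The characteristic polynomial of $u\gamma$ on $\mathfrak t_b$ is $Q(T^m)$. It vanishes at a primitive $mh'$-th root of unity $\zeta$.

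So some non-zero $x\in\mathfrak t_b$ is conjugate to $\zeta x$ under $\G_p$. As an endomorphism of $V_pA\otimes\overline\Q_p$, it is semisimple and non-zero, and its set of eigenvalues is stable under multiplication by $\zeta$. Hence $mh'\le2g$.

(2) Let $\mathfrak m$ be a simple ideal of the Lie algebra of the Mumford--Tate group. By Theorem~\ref{thm:back}(4) we can project $\Lie\G_p$ to $\mathfrak m$. An element of $\mathfrak m$ that centralises the image commutes with $\G_p$, so it lies in $\End(A_{\overline\Q})\otimes\overline\Q_p$. It then commutes with $\mathfrak m$, and is zero. Thus the image is non-abelian, and some simple ideal $\mathfrak s$ of $\Lie\G_p$ embeds in $\mathfrak m$.

In a simple Lie algebra with Coxeter number $h'$, the largest $j$ such that $(\operatorname{ad}x)^j\ne0$ for some nilpotent $x$ is $2h'-2$ \cite{Ko}. So the Coxeter number of $\mathfrak s$ is at most that of $\mathfrak m$. The latter equals $\dim\mathfrak m/\operatorname{rank}\mathfrak m-1$, which gives the last assertion.

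(3) Here $\G_p\subseteq\GL_2^g$. A simple ideal of $\Lie\G_p$ maps isomorphically onto $\mathfrak{sl}_2$ under some projection, and it is the only simple ideal that this projection does not kill. So it is stable under $\G_p$, and every block is a single vertex.
\end{proof}

\section{Results on $p$-adic reductive groups}\label{s:grp}

Let $\cH$ be a non-trivial adjoint semisimple group scheme over $\Z_p$ of rank at most $g$, with Lie algebra $\fh$ and absolute root system $\Phi$. In this section $p$ is large in terms of $g$, and implied constants depend only on $g$. Let $R$ be the ring of integers of $\overline\Q_p$. We refer to \cite{Co} for standard facts on reductive group schemes.

The group $\Aut(\cH)$ of automorphisms over $\Z_p$ contains $\cH(\Z_p)$ with bounded index. The kernel $Z$ of $\cH^{\rm sc}\to\cH$ is \'etale of bounded order, so $\mathrm H^1(\Z_p,Z)=\mathrm H^1(\F_p,Z)$ has bounded order. With $I=I(\cH)$, we get
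\begin{equation}\label{eq:index}
[\Aut(\cH):I]\ll1 .
\end{equation}

\subsection{Tori and frames}

\begin{defn}
Let $\gamma\in\Aut(\cH)$. A \emph{frame for $\gamma$} consists of a $\gamma$-stable maximal torus $\cT\subset\cH$ over $\Z_p$, a $\gamma$-stable base of the root system of $(\cH_R,\cT_R)$, and a list $o_1,\dots,o_\nu$ of the $\gamma$-orbits on this base. A \emph{frame} is a datum $(\cT,o_1,\dots,o_\nu)$ which is a frame for some $\gamma$.
\end{defn}

\begin{lm}\label{lm:frame}\leavevmode
\begin{enumerate}
\item The frames fall into $O(1)$ orbits under $I$.
\item Suppose that $\gamma\in\Aut(\cH)$ acts semisimply on $\fh\otimes\Q_p$, and that no eigenvalue other than $1$ is congruent to $1$ modulo the maximal ideal of $R$. Then there is a frame for $\gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The maximal tori of $\cH$ correspond to those of $\cH^{\rm sc}$. In the special fibre, the number of their $\cH^{\rm sc}(\F_p)$-conjugacy classes is at most the order of the Weyl group \cite[\S3.3]{Car}. The transporter between two maximal tori is smooth, so a conjugation between their special fibres lifts to $\Z_p$. Finally, each torus carries $O(1)$ frames.

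(2) The profinite group $\Aut(\cH)$ has an open pro-$p$ subgroup. So $\gamma=\gamma'\gamma''$ with commuting factors, where $\gamma'$ has finite order prime to $p$ and $\gamma''$ topologically generates a pro-$p$ group. The eigenvalues of $\gamma''$ are congruent to $1$, and those of $\gamma'$ are roots of unity of order prime to $p$. By the hypothesis, $\gamma$ and $\gamma'$ have the same fixed vectors in $\fh\otimes\Q_p$.

As the order of $\gamma'$ is invertible in $\Z_p$, the identity component of the fixed-point scheme $\cH^{\gamma'}$ is a reductive group scheme (\cite[Propositions A.8.10 and A.8.12]{CGP}, \cite[Proposition 3.1.3]{Co}). Lift a maximal torus of its special fibre to a maximal torus $\cS$ over $\Z_p$. In the generic fibre, the fixed groups of $\gamma$ and $\gamma'$ have the same Lie algebra, hence the same identity component. So $\gamma$ fixes $\cS$ pointwise.

For a semisimple automorphism of a connected reductive group over a field, the centraliser of a maximal torus of the fixed group is a maximal torus (\cite[Theorem 7.5]{St}, \cite[Th\'eor\`eme 1.8]{DM}). Applying this to $\gamma'$ in both fibres, we see that $\cT=Z_\cH(\cS)$ is a maximal torus of $\cH$. It is $\gamma$-stable. No root of $\cT_R$ is trivial on $\cS_R$, so some cocharacter of $\cS_R$ pairs non-trivially with every root. This cocharacter is fixed by $\gamma$, and the base it determines is $\gamma$-stable.
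\end{proof}

\subsection{Characters of congruence subgroups}
Fix a frame $(\cT,o_1,\dots,o_\nu)$. Let $\fh_i\subset\fh\otimes R$ be the sum of the root spaces of the roots in $o_i$.

\begin{prop}\label{prop:char}
For each $n\ge1$, there are an open subgroup $\Lambda\subseteq\Aut(\cH)$ and a homomorphism
\[
\lambda=(\lambda_1,\dots,\lambda_\nu):\Lambda\to\big((R/p^{2n})^\times\big)^\nu
\]
with the following properties.
\begin{enumerate}
\item We have $[\Aut(\cH):\Lambda]\ll p^{n|\Phi|}$. Every automorphism acting trivially on $\fh/p^{2n}\fh$ lies in $\ker\lambda$.
\item If the given frame is a frame for $\gamma$, then $\gamma\in\Lambda$ and $\lambda_i(\gamma)=\det(\gamma\mid\fh_i)\bmod p^{2n}$.
\item We have $|\lambda(\Lambda\cap I)|\gg p^{2n\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_i$ be the projection of $\fh\otimes R$ onto $\fh_i$ along $\Lie\cT_R$ and the other root spaces. Let $\Lambda$ be the group of automorphisms whose action on $\fh\otimes R$ commutes with every $e_i$ modulo $p^n$. For $x,y\in\Lambda$, both $e_ix(1-e_i)$ and $(1-e_i)ye_i$ are divisible by $p^n$. So
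\[
e_ixye_i-(e_ixe_i)(e_iye_i)=e_ix(1-e_i)\cdot(1-e_i)ye_i\equiv0\pmod{p^{2n}}.
\]
Hence $\lambda_i(x)=\det(e_ixe_i\mid\fh_i)\bmod p^{2n}$ defines a homomorphism.

The group $\Lambda$ contains $\cT(\Z_p)$ and the kernel of $\cH(\Z_p)\to\cH(\Z/p^n)$. Its index is therefore
\[
\ll|\cH(\Z/p^n)|/|\cT(\Z/p^n)|\ll p^{n|\Phi|}.
\]
The rest of (1) is clear. In (2), the element $\gamma$ commutes with each $e_i$, which proves the claim.

For (3), let $\gamma$ be an automorphism with the given frame. On $\cT(\Z_p)$, the map $\lambda_i$ is the reduction of the character $\chi_i=\sum_{\alpha\in o_i}\alpha$. Since $\cH$ is adjoint, the simple roots form a basis of the character lattice of $\cT_R$. So the $\chi_i$ form a basis of the sublattice fixed by $\gamma$. This sublattice is saturated, and it is Galois-stable because $\gamma$ is defined over $\Z_p$. It thus defines a quotient torus $\cT\to\cT'$ over $\Z_p$, of dimension $\nu$, whose kernel is a torus.

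By Lang's theorem and Hensel's lemma, $\cT(\Z_p)$ surjects onto $\cT'(\Z/p^{2n})$. The map $(\chi_1,\dots,\chi_\nu)$ is injective on $\cT'(\Z/p^{2n})\subseteq\cT'(R/p^{2n})$. So
\[
|\lambda(\cT(\Z_p))|=|\cT'(\Z/p^{2n})|\ge(p-1)^\nu p^{(2n-1)\nu}.
\]
By \eqref{eq:index}, the subgroup $\cT(\Z_p)\cap I$ has bounded index in $\cT(\Z_p)$, and (3) follows.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

The first three subsections are common to all the theorems. Unless stated otherwise, implied constants depend only on $(A,K)$. In particular they do not depend on $M$, $X$ or $p$. We may assume throughout that $X$ is large. For each prime $p$, fix an embedding $\iota_p:\overline\Q\to\overline\Q_p$.

\subsection{Preliminaries}\label{ss:prelim}
For a number field $k$, let $\rd(k)=|\Delta_k|^{1/[k:\Q]}$ be its root discriminant. It does not decrease in extensions. If $E/k$ is Galois and unramified outside the places above a finite set $P$ of rational primes, then \cite[\S1.3]{S1} gives
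\begin{equation}\label{eq:disc}
\log\rd(E)\le\log\rd(k)+\log[E:k]+\sum_{\ell\in P}\log\ell .
\end{equation}

\subsubsection{Setting}
We may assume that $S_{A,M}(X)$ is non-empty. Then $M/\Q$ is Galois of degree at most $(2g)!$. Let $\Omega$ be the compositum of $M$ and the Galois closure of $K^{\rm conn}$ over $\Q$, and let $w$ be the number of roots of unity in $\Omega$. Both $[\Omega:\Q]$ and $w$ are $O(1)$.

Fix $p_0$, depending only on $(A,K)$, which exceeds $[\Omega:\Q]$ and $w$. Take it so large that for $p>p_0$ we have $h_p\le h$, and Theorem~\ref{thm:back}(5), Lemma~\ref{lm:image} and the results of Section~\ref{s:grp} all apply.

For $v\in S_{A,M}(X)$, put
\[
D_v=\N v\prod_{\varpi\ne\varpi'}(\varpi-\varpi'),
\]
where the product is over ordered pairs of distinct roots of $P_v$. This is a non-zero integer with $\log|D_v|\ll\log X$. Every prime that ramifies in $M$ divides $D_v$, so \eqref{eq:disc} gives
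\begin{equation}\label{eq:discM}
\log|\Delta_\Omega|\ll1+\log|\Delta_M|\ll\log X .
\end{equation}
Let $S^*$ be the set of $v\in S_{A,M}(X)$ whose norm is a prime number unramified in $\Omega$. By \eqref{eq:discM},
\begin{equation}\label{eq:Sstar}
|S_{A,M}(X)|=|S^*|+O(X^{1/2}).
\end{equation}

For each $v\in S^*$, with norm $q$, choose a prime $\mathfrak Q_v$ of $\Omega$ above $v$. Let $k=k_v\subseteq\Omega$ be its decomposition field over $\Q$, and put $\fq=\fq_v=\mathfrak Q_v\cap k$. Then $k$ contains $K$, the prime $\fq$ has norm $q$, and $\Gal(\Omega/k)$ is generated by the Frobenius at $\mathfrak Q_v$. The map $\tau\mapsto\tau(\fq)\mathcal O_\Omega$ is a bijection from $\Hom(k,\Omega)$ to the set of primes of $\Omega$ above $q$.

\subsubsection{Types and Hecke characters}
Let $\Omega^1$ be the group of elements of $\Omega$ whose archimedean absolute values all equal $1$. By Kronecker's theorem, a unit in $\Omega^1$ is a root of unity.

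A \emph{type} on a subfield $k\subseteq\Omega$ is a function $a:\Hom(k,\Omega)\to\Z$ such that $|a(\tau)|\le g$ and $a(c\tau)=-a(\tau)$, for all $\tau$ and every complex conjugation $c\in\Gal(\Omega/\Q)$. There are $O(1)$ pairs $(k,a)$. For $x\in k^\times$ and a fractional ideal $\fa$ of $k$, write
\[
x^a=\prod_\tau\tau(x)^{a(\tau)}\in\Omega^1,\qquad
\fa^a=\prod_\tau\big(\tau(\fa)\mathcal O_\Omega\big)^{a(\tau)}.
\]

\begin{lm}\label{lm:type}
Let $v\in S^*$, and let $\beta$ be a product of at most $g$ ratios of roots of $P_v$. Then $\beta\in\Omega^1$, and $(\beta)=\fq_v^a$ for a unique type $a$ on $k_v$.
\end{lm}

\begin{proof}
Each root $\varpi$ is an algebraic integer with $\varpi\,c(\varpi)=q$ for every complex conjugation $c$. Since $q$ is unramified in $\Omega$, the ideal $(\varpi)$ is a product of distinct primes above $q$. So $(\beta)=\fq_v^a$ for a unique function $a$, and $|a|\le g$. We have $c(\beta)=\beta^{-1}$, and uniqueness gives $a(c\tau)=-a(\tau)$.
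\end{proof}

Let $a_1,\dots,a_\nu$ be types on $k$, and let $m$ be a positive integer. Let $J$ be the group of fractional ideals $\fa$ of $k$, prime to $m$, such that each $\fa^{a_i}$ has a generator $b_i\in\Omega^1$. The power $b_i^w$ does not depend on the generator. So we obtain a homomorphism
\begin{equation}\label{eq:psi}
\psi:J\to\big((\mathcal O_\Omega/m)^\times\big)^\nu,\qquad\fa\mapsto(b_1^w,\dots,b_\nu^w).
\end{equation}
The group $J$ contains every principal ideal $(x)$ prime to $m$, and $\psi((x))=(x^{wa_i})_i$. This is trivial if $x\equiv1\pmod m$.

By class field theory, $J$ corresponds to an unramified abelian extension $k_J/k$. We may view $\psi$ as a homomorphism on $G_{k_J}$ which factors through $\Gal(k(m)/k_J)$, where $k(m)$ is the ray class field modulo $m$. For a prime $\fq\in J$, any Frobenius element at $\fq$ lies in $G_{k_J}$ and has image $\psi(\fq)$.

\subsection{The auxiliary fields}
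For a prime $p$, put $S_p^*=\{v\in S^*\mid p\nmid D_v\}$. Put $e=2\cdot g!$. If $g=1$, let $H_M$ be the number of squares in the class group $\Cl(M)$. If $g>1$, put $H_M=1$.

\begin{prop}\label{prop:key}
Let $p>p_0$ and $Y=p^e$. Then $S_p^*$ is a union of $O(1)$ subsets $S'$, for each of which there is an abelian extension $L/F$ of number fields containing $K$ such that
\begin{enumerate}
\item $[F:\Q]\ll Y^{h/2}$ and $[L:F]\gg H_MY$;
\item $\log\rd(L)\ll\log(Y|\Delta_M|)$;
\item above every $v\in S'$ lies a prime of $F$ of norm $\N v$ which splits completely in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the partition.}
Let $v\in S_p^*$ and $k=k_v$. Choose a place $\bar v$ of $\overline\Q$ above $\mathfrak Q_v$, and a Frobenius element $\phi\in G_k$ at $\bar v$. The element $\gamma=\rho_p(\phi)$ normalises $\cG_p$, so it acts on $\cG_p^{\rm ad}$ over $\Z_p$.

Consider the blocks $b$ of $\gamma$ with $h(\gamma,b)\le h$. There is at least one, since $h_p\le h$. Their union is stable under $\Gal(\overline\Q_p/\Q_p)$, whose action on the Dynkin diagram commutes with $\gamma$. So it is the diagram of a $\gamma$-stable direct factor $\cH$ of $\cG_p^{\rm ad}$ over $\Z_p$. Let $\Phi$ be the root system of $\cH$, and $\nu$ the number of $\gamma$-orbits on the vertices of its diagram. Then
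\begin{equation}\label{eq:ratio}
1\le\nu\le g,\qquad|\Phi|\le h\nu .
\end{equation}
The group $G_k$ is generated by $\phi$ and $G_\Omega$, and $G_\Omega$ acts by inner automorphisms. So conjugation defines a homomorphism
\[
\varrho:G_k\to\Aut(\cH),
\]
which depends only on $k$ and $\cH$. By Lemma~\ref{lm:image},
\begin{equation}\label{eq:big}
\varrho(G_{\Omega^{\rm ab}})\supseteq I=I(\cH).
\end{equation}

The space $\fh\otimes\Q_p$ is a $\gamma$-equivariant subquotient of $\End(V_pA)$. So $\varrho(\phi)$ acts on it semisimply, with eigenvalues of the form $\iota_p(\varpi/\varpi')$ for roots $\varpi,\varpi'$ of $P_v$. Since $p\nmid D_v$, Lemma~\ref{lm:frame}(2) provides a frame for $\varrho(\phi)$.

For each $\cH$, fix representatives of the $I$-orbits of frames. By \eqref{eq:big}, we can conjugate $\bar v$ and $\phi$ by an element of $G_\Omega$ so that the frame becomes one of these representatives. This does not change $\mathfrak Q_v$ or $\cH$. For $1\le i\le\nu$ we have
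\[
\det(\varrho(\phi)\mid\fh_i)=\iota_p(\beta_i),
\]
where $\beta_i$ is a product of $|o_i|\le g$ ratios of roots of $P_v$. By Lemma~\ref{lm:type}, $(\beta_i)=\fq_v^{a_i}$ for a type $a_i$.

We have attached to $v$ a field $k$, a factor $\cH$, a representative frame, and types $a_1,\dots,a_\nu$. By Lemma~\ref{lm:frame}(1), there are $O(1)$ possibilities for these data. Let $S'$ be the set of places with given data.

\emph{Step 2: the fields.}
Put $n=g!/\nu$. This is an integer, and $p^{2n\nu}=Y$. Take $\Lambda$ and $\lambda$ from Proposition~\ref{prop:char}. Take $J$ and $\psi$ from \eqref{eq:psi} with $m=p^{2n}$, and use $\iota_p$ to regard $\psi$ as taking values in $((R/p^{2n})^\times)^\nu$. Define fields $F\subseteq F'\subseteq L$ by
\[
G_F=\varrho^{-1}(\Lambda),\qquad F'=Fk_J,\qquad
G_L=\{x\in G_{F'}\mid\lambda(\varrho(x))^w=\psi(x)\}.
\]
The field $L$ lies in the compositum of $Fk(p^{2n})$ and the extension of $F$ cut out by $\lambda\circ\varrho$. So $L/F$ is finite and abelian.

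\emph{Step 3: splitting.}
Let $v\in S'$. Its Frobenius element $\phi$ lies in $G_F$, and $\lambda(\varrho(\phi))=(\iota_p(\beta_i))_i$, by Proposition~\ref{prop:char}(2). On the other hand $\fq_v\in J$, and $\psi(\phi)=(\iota_p(\beta_i)^w)_i$. Hence $\phi\in G_L$. As $v\nmid p\mathfrak N$, the inertia group at $\bar v$ is killed by $\varrho$ and fixes $k(p^{2n})$. So $G_L$ contains the whole decomposition group of $\bar v$ in $G_K$. Since $L/F$ is Galois, the prime of $F$ below $\bar v$ satisfies (3).

\emph{Step 4: the discriminant.}
Let $E$ be the compositum of $k(p^{2n})$ and the field cut out by the action of $G_k$ on $\fh/p^{2n}\fh$. It is Galois over $k$, it is unramified outside $p\mathfrak N$, and it contains $L$ by Proposition~\ref{prop:char}(1). We have $[E:k]\ll|\Cl(k)|\,Y^{O(1)}$ and $|\Cl(k)|\ll|\Delta_k|$. Now (2) follows from \eqref{eq:disc} and \eqref{eq:discM}.

\emph{Step 5: the degrees.}
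Proposition~\ref{prop:char}(1) and \eqref{eq:ratio} give
\[
[F:\Q]\ll p^{n|\Phi|}\le p^{nh\nu}=Y^{h/2}.
\]
By \eqref{eq:big}, every element of $\Lambda\cap I$ equals $\varrho(x)$ for some $x\in G_{\Omega^{\rm ab}}$. Such an $x$ lies in $G_{F'}$ and has $\psi(x)=1$. So the image of $(\lambda\circ\varrho)^w\psi^{-1}$ on $G_{F'}$ contains the $w$-th power of every element of $\lambda(\Lambda\cap I)$. Since $p\nmid w$, the ring $R/p^{2n}$ has exactly $w$ roots of unity of order dividing $w$. By Proposition~\ref{prop:char}(3),
\[
[L:F']\ge w^{-\nu}|\lambda(\Lambda\cap I)|\gg Y .
\]

It remains to show that $[F':F]\gg H_M$ when $g=1$. This is needed only for Theorem~\ref{thmC}. The group $G_{F\cap k_J}$ contains $\ker\varrho$, and its image under $\varrho$ contains $I$. So $[F\cap k_J:k]\ll1$ by \eqref{eq:index}, and $[F':F]\gg[k_J:k]$.

For $v\in S'$, the prime $q=\varpi\overline\varpi$ splits in the imaginary quadratic field $M$, so $M\subseteq k$. Here $\cH=\mathrm{PGL}_2$, $\nu=1$ and $\beta_1=(\varpi/\overline\varpi)^{\pm1}$. By the uniqueness in Lemma~\ref{lm:type},
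\[
\fa^{a_1}=\big(\N_{k/M}\fa\,/\,\overline{\N_{k/M}\fa}\big)^{\pm1}\mathcal O_\Omega .
\]
So for $\fa\in J$, the class $[\N_{k/M}\fa]^2$ lies in the kernel of $\Cl(M)\to\Cl(\Omega)$. This kernel embeds in $\mathrm H^1(\Gal(\Omega/M),\mathcal O_\Omega^\times)$, which has order $O(1)$ because $[\Omega:\Q]=O(1)$. The norm map $\Cl(k)\to\Cl(M)$ has cokernel of order at most $[k:M]$. Hence $[k_J:k]\gg H_M$.
\end{proof}

\subsection{Counting split primes}
Let $L/F$ be an abelian extension of number fields. Write $n_F=[F:\Q]$, and let $\pi(X,L/F)$ be the number of primes of $F$ of norm at most $X$ which split completely in $L$.

\begin{prop}\label{prop:count}
The following estimates hold with absolute constants.
\begin{enumerate}
\item There is $c_0>0$ such that if $\log X\ge c_0\,n_F\log(2n_F\rd(L))$, then
\[
\pi(X,L/F)\ll\frac{X}{[L:F]\log X}.
\]
\item Under $\mathrm Z(\theta)$, for all $X\ge2$,
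\[
\pi(X,L/F)\ll\frac{X}{[L:F]\log X}+\frac{n_FX^\theta\log(2\rd(L))}{\log X}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \cite[Theorem 1.1]{TZ}, the estimate holds once
\[
X\gg|\Delta_F|^{246}\mathcal Q^{185}+|\Delta_F|^{82}\mathcal Q^{130}n_F^{246n_F},
\]
where $\mathcal Q$ is the largest norm of the conductor of a character of $\Gal(L/F)$. At each ramified prime, the characters whose conductor exponent is not maximal form a proper subgroup. So at least half of the characters have the maximal exponent. The conductor--discriminant formula then gives $\mathcal Q^{[L:F]/2}\le|\Delta_L|$, that is, $\mathcal Q\le\rd(L)^{2n_F}$. Also $|\Delta_F|\le\rd(L)^{n_F}$, and the claim follows.

(2) Put $B=[L:\Q]\log(2\rd(L))$. For $x\ge2$, Mellin inversion gives
\[
\sum_{\mathfrak P}\sum_{j\ge1}(\log\N\mathfrak P)\,\frac{\N\mathfrak P^j}{x}\exp\Big(-\frac{\N\mathfrak P^j}{x}\Big)
=-\frac1{2\pi i}\int_{\operatorname{Re}s=2}\frac{\zeta_L'}{\zeta_L}(s)\,\Gamma(s+1)\,x^s\,ds,
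\]
where $\mathfrak P$ runs over the primes of $L$. Move the contour to $\operatorname{Re}s=-\frac12$. The pole at $s=1$ contributes $x$. The zero at $s=0$ and the new integral contribute $O(B)$, by the functional equation. There are $O(B\log(|t|+2))$ non-trivial zeros with imaginary part in $[t,t+1]$ \cite[Lemma 5.4]{LO}. As $\Gamma(s+1)$ is bounded and decays exponentially in the critical strip, these zeros contribute $O(Bx^\theta)$.

All terms on the left are non-negative. So $L$ has $O((x+Bx^\theta)/\log x)$ primes with norm in $(x/2,x]$. Summing over dyadic ranges, it has $O((X+BX^\theta)/\log X)$ primes of norm at most $X$. Each prime counted by $\pi(X,L/F)$ lies below $[L:F]$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
In this subsection, constants may also depend on $M$. Put
\[
Y_0=\eta\Big(\frac{\log X}{\log\log X}\Big)^{2/h},\qquad z=Y_0^{1/e},
\]
where $0<\eta<1$ is a small constant. For large $X$, the Chebotarev density theorem provides a set $\mathcal P$ of $4g^2e$ primes in $[z,2z]$ which split completely in $\Omega$ and exceed $p_0$.

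For $p\in\mathcal P$, the extensions in Proposition~\ref{prop:key} satisfy
\[
n_F\log(2n_F\rd(L))\ll Y_0^{h/2}\log Y_0\ll\eta\log X ,
\]
with constants independent of $\eta$. So Proposition~\ref{prop:count}(1) applies if $\eta$ is small enough, and
\begin{equation}\label{eq:good}
|S_p^*|\ll\frac{X}{Y_0\log X}.
\end{equation}

It remains to count the $v\in S^*$ for which every $p\in\mathcal P$ divides $D_v$. We discard the $O(1)$ places with $\N v\in\mathcal P$. Then for each $p\in\mathcal P$, some ratio $\beta\ne1$ of roots of $P_v$ satisfies $\iota_p(\beta)\equiv1\pmod p$. There are fewer than $4g^2$ ratios. So a single $\beta$ satisfies this congruence at $e$ of the primes; let $m$ be their product. As these primes do not divide $w$, the number $\beta$ is not a root of unity. Hence the type $a$ with $(\beta)=\fq_v^a$ is non-zero.

There are $O(1)$ possibilities for the triple $(k_v,a,m)$. Fix one of them, say $(k,a,m)$. Composing \eqref{eq:psi} with the $\iota_p$ gives a homomorphism
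\[
G_{k_J}\to\prod_{p\mid m}\F_p^\times .
\]
Let $L\subseteq k(m)$ be the fixed field of its kernel. For every $v$ with this triple, $\fq_v$ splits completely in $L$.

The primes dividing $m$ split completely in $k$, so the maps $\iota_p\circ\tau$ identify $\mathcal O_k/m$ with $\prod_{p\mid m}\prod_\tau\F_p$. Choose $\tau$ with $a(\tau)\ne0$. Evaluating on principal ideals, we see that the image of the homomorphism contains all $wa(\tau)$-th powers. Thus $[L:k]\gg m\ge Y_0$. By \eqref{eq:disc} we have $\log\rd(L)\ll\log m\ll\log\log X$. So Proposition~\ref{prop:count}(1), applied to $L/k$, bounds the number of such $v$ by $O(X/(Y_0\log X))$.

Together with \eqref{eq:good} and \eqref{eq:Sstar}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thmB}}
Fix $\eta>0$, let $X^\eta\le Y_0\le X$, and put $z=Y_0^{1/e}$. Since $\log|D_v|\ll\log X$, there is an integer $C=O_\eta(1)$ such that each $D_v$ has fewer than $C$ prime factors in $[z,2z]$. For large $X$, we have $z>p_0$, and we can choose $C$ primes in this interval. Every $v\in S^*$ then lies in $S_p^*$ for one of the chosen primes $p$.

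For each of them $p^e\asymp Y_0$, and the fields of Proposition~\ref{prop:key} satisfy $\log\rd(L)\ll\log X$ by \eqref{eq:discM}. So Proposition~\ref{prop:count}(2) and \eqref{eq:Sstar} give
\begin{equation}\label{eq:final}
|S_{A,M}(X)|\ll_\eta\frac{X}{H_MY_0\log X}+X^\theta Y_0^{h/2}.
\end{equation}
Now use $H_M\ge1$, and take
\[
Y_0=\Big(\frac{X^{1-\theta}}{\log X}\Big)^{\frac2{h+2}},\qquad\eta=\frac{1-\theta}{h+2}.
\]
Both terms in \eqref{eq:final} are then at most $X^{1-\frac{2(1-\theta)}{h+2}}(\log X)^{-\frac h{h+2}}$.\qed

\subsection{Proof of Theorem~\ref{thmC}}
Here $h=2$, and we may assume $\varepsilon<\frac12$. A Frobenius field that occurs is either $\Q$ or imaginary quadratic, and $|\Delta_M|\le4X$. Genus theory and Siegel's theorem give $H_M\gg_\varepsilon|\Delta_M|^{1/2-\varepsilon}$. The first assertion follows from \eqref{eq:final} with
\[
Y_0=X^\varepsilon\max\big(1,\ X^{\frac{1-\theta}2}|\Delta_M|^{-\frac14}\big).
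\]

Suppose that $N$ distinct fields occur at places of norm at most $X$. If we order them by $|\Delta_M|$, the $j$-th has $|\Delta_M|\ge j$. Summing the first assertion over these fields gives
\[
\frac X{\log X}\ll_\varepsilon X^{\frac{1+\theta}2+\varepsilon}N^{\frac34}+X^{\theta+\varepsilon}N .
\]
Since $\varepsilon$ is arbitrary, the second assertion follows.\qed

\end{document}
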